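\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}

\begin{document}

\title{Weighted Hardy Spaces of Quasiconformal Mappings:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Benedict--Koskela--Li characterization of weighted quasiconformal Hardy spaces. The proof also covers a larger range of weights.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and for a quasiconformal mapping $f:\Bn\to\R^n$ put $M(r,f)=\max_{|x|=r}|f(x)|$. The Hardy space $H^p$ consists of those $f$ whose $L^p$-means over the spheres $|x|=r$ are bounded. Zinsmeister \cite{Z} described it by boundary values and maximal functions. Astala and Koskela \cite{AK} showed that $f\in H^p$ exactly when $\int_0^1(1-r)^{n-2}M(r,f)^p\,dr<\infty$, and gave another criterion in terms of the averaged derivative $a_f$, whose definition is recalled in Section~\ref{qc}.

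For univalent functions in the disk, criteria of this kind and their weighted versions are found in \cite{BGP} and \cite{PR}. Benedict, Koskela and Li \cite{BKL} carried the weighted theory over to quasiconformal mappings. They considered the integrals
\begin{align*}
I_1&=\int_0^1(1-r)^{n-2+\alpha}M(r,f)^p\,dr,\\
I_2&=\int_0^1(1-r)^{n-2+\alpha}\int_{B(0,r)}|f(x)|^{p-n}|Df(x)|^n\,dx\,dr,\\
I_3&=\int_0^1(1-r)^{n-2+\alpha}\Big(\int_{B(0,r)}|Df(x)|^n\,dx\Big)^{p/n}dr,\\
I_4&=\int_{\Bn}a_f(x)^p(1-|x|)^{p-1+\alpha}\,dx,
\end{align*}
and defined $H^p_\alpha$ by the condition $I_1<\infty$. Their Theorem~1.1 states that, for $p>0$ and $\alpha>-1$, the integrals $I_1,I_2,I_3$ converge or diverge together, and that $I_4$ may be added to the list when $\alpha\ge0$ or $p\ge n$. We prove it in the following form.

\begin{theorem}\label{main}
Let $f:\Bn\to\R^n$ be $K$-quasiconformal, $0<p<\infty$ and $\alpha>1-n$. Then
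\begin{equation}\label{first}
I_1\approx|f(0)|^p+I_2\approx|f(0)|^p+I_3 .
\end{equation}
If in addition $\alpha>-(n-1)p/n$, in particular if $\alpha\ge0$ or $p\ge n$, then
\begin{equation}\label{second}
I_1\approx|f(0)|^p+I_4 .
\end{equation}
\end{theorem}

Throughout, $A\lesssim B$ means $A\le CB$ with $C=C(n,K,p,\alpha)$, and $A\approx B$ means $A\lesssim B\lesssim A$. Infinite values are allowed. For $\alpha\ge0$, the paper \cite{BKL} also describes $H^p_\alpha$ by weighted radial and nontangential maximal functions. We recover this in Lemma~\ref{maximal}.

The argument in \cite{BKL}, the only earlier proof of the full statement that we know, links $I_1$ to $I_4$ through these maximal functions when $\alpha\ge0$. In one direction it uses a Carleson embedding and the theorem, going back to Jones, that $|Df|^q|f|^{-q}(1-|x|)^{q-1}dx$ is a Carleson measure if $0<q<n$ and $f$ omits the origin. In the other it uses boundary values and a good-$\lambda$ inequality, proved with Whitney and Besicovitch coverings. The integral $I_2$ is handled through the auxiliary mapping $|f|^{(p-n)/n}f$. The theorem has since been applied to Bergman spaces in \cite{KLP}. For $\alpha>0$, Das \cite{D} has compared a variant of $I_4$ with $\int_{\Bn}|f|^p(1-|x|)^{\alpha-1}dx$ by local estimates, even for quasiregular mappings. The geometric series in that argument diverge when $\alpha\le0$.

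Our proof needs none of the tools from \cite{BKL} just listed. It has two steps. First, $I_1$ is controlled by the dyadic scales at which $M(r,f)$ grows by a fixed factor, and at each such scale a single ball gives the required lower bound for $I_2$, $I_3$ or $I_4$. Second, the only delicate upper bound, that for $I_4$ with $p<n$, follows by cutting $\Bn$ according to the size of $|f|$ and applying H\"older's inequality once on each piece. Apart from standard analytic properties of quasiconformal mappings, we quote only the classical local distortion estimate \eqref{koebe}.

Several ingredients have precedents. Discarding scales of slow growth by a geometric series is a variant of the argument in \cite[Lemma~3.6]{BKL}, and averaging a local estimate over the center of the ball is a standard device, used also in \cite{D}. Lemma~\ref{shadow} is the modulus estimate from the proof of \cite[Theorem~3.3]{AK}, written as a length--area argument. H\"older's inequality against the $n$-energy also underlies the Carleson measure estimate \cite[Lemma~5.6]{AK}. The simplification comes from combining the last two ideas directly on the sets $E_k$ of Lemma~\ref{shadow}, and from using the first for all three lower bounds and all $p$ at once.

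\section{Background and Preliminaries}

\subsection{Cones and Shadows}

For $x\in\Bn$ and $\omega\in\Sn$ write
$$\delta(x)=1-|x|,\qquad B_x=B(x,\delta(x)/2),\qquad \Gamma(\omega)=\bigcup_{0<r<1}B_{r\omega}.$$
Note that $B_x\subset B(0,(1+|x|)/2)$. The shadow of a set $E\subset\Bn$ is $S(E)=\{x/|x|:0\ne x\in E\}$. We denote Lebesgue measure by $|\cdot|$ and surface measure on $\Sn$ by $\sigma$.

\subsection{Quasiconformal Mappings}\label{qc}

From now on $f$ is a $K$-quasiconformal mapping of $\Bn$ onto $\Omega\subset\R^n$, that is, a homeomorphism of class $W^{1,n}_{\rm loc}$ with $|Df|^n\le KJ_f$ almost everywhere. Here $|Df|$ is the operator norm, so $J_f\le|Df|^n$. Since $f$ is open, $M(r,f)$ is the maximum of $|f|$ on $\overline{B}(0,r)$. Hence it is nondecreasing, and positive for $r>0$. Like every continuous Sobolev mapping, $f$ is locally absolutely continuous on almost every open radius.

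The change of variables formula \cite[Section~33]{V} gives
\begin{equation}\label{change}
\int_E\varphi(f(x))|Df(x)|^n\,dx\approx\int_{f(E)}\varphi(y)\,dy
\end{equation}
for Borel sets $E\subset\Bn$ and Borel functions $\varphi\ge0$. In particular,
\begin{equation}\label{energy}
\int_{\{|f|\le t\}}|Df|^n\,dx\lesssim t^n,\qquad t>0.
\end{equation}

We use the quasiconformal Koebe theorem in the following form:
\begin{equation}\label{koebe}
|f(y)-f(x)|\lesssim\delta(x)a_f(x)\qquad\text{for }x\in\Bn,\ y\in\overline{B_x},
\end{equation}
and the reverse inequality holds for $y\in\partial B_x$. Here
$$a_f(x)=\exp\Big(\frac1{n|B_x|}\int_{B_x}\log J_f(y)\,dy\Big).$$
With $d(f(x),\partial\Omega)$ on the right, these inequalities are the distortion theorem \cite[Theorem~18.1]{V} applied to $f$ and $f^{-1}$. The comparison $d(f(x),\partial\Omega)\approx\delta(x)a_f(x)$ is due to Astala and Gehring \cite{AG}; see also \cite[Lemmas~2.1 and~2.3]{AK}.

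By Jensen's inequality, for every $q>0$,
\begin{equation}\label{jensen}
a_f(x)^q\le\frac1{|B_x|}\int_{B_x}|Df(y)|^q\,dy .
\end{equation}
If $y\in B_x$, then $\delta(y)\approx\delta(x)$ and $x\in B(y,\delta(y))$. So \eqref{jensen} and Fubini's theorem give, for $s\in\R$ and $0<r\le1$,
\begin{equation}\label{fubini}
\int_{B(0,r)}a_f^q\,\delta^s\,dx\le C(n,s)\int_{B(0,(1+r)/2)}|Df|^q\,\delta^s\,dy .
\end{equation}

\section{Proof of Theorem \ref{main}}

Fix $p>0$ and $\alpha>1-n$, and put $\beta=n-1+\alpha>0$. For $k\ge0$ let
$$r_k=1-2^{-k},\qquad M_k=M(r_k,f),\qquad \Omega_k=f(B(0,r_k)),\qquad b_k=2^{-k\beta}M_k^p .$$
Thus $b_0=|f(0)|^p$ and $\Omega_k\subset B(0,M_k)$. Splitting $[0,1)$ at the points $r_k$ shows that
$\int_0^1(1-r)^{\beta-1}h(r)\,dr\approx\sum_{k\ge0}2^{-k\beta}h(r_k)$
for every nondecreasing $h\ge0$. Together with \eqref{change}, this gives
\begin{equation}\label{sums}
I_1\approx\sum_{k\ge0} b_k,\qquad
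I_2\approx\sum_{k\ge0}2^{-k\beta}\int_{\Omega_k}|y|^{p-n}dy,\qquad
I_3\approx\sum_{k\ge0}2^{-k\beta}|\Omega_k|^{p/n}.
\end{equation}
We first bound $I_1$ by each of the other integrals.

\begin{lemma}\label{lower}
For $j=2,3,4$ we have $I_1\lesssim|f(0)|^p+I_j$.
\end{lemma}

\begin{proof}
Let $G$ be the set of $k\ge1$ with $M_k^p>2^{\beta/2}M_{k-1}^p$. For every other $k\ge1$ we have $b_k\le2^{-\beta/2}b_{k-1}$. Hence, for all $m$,
$$\sum_{k=0}^mb_k\le b_0+\sum_{k\in G}b_k+2^{-\beta/2}\sum_{k=0}^{m}b_k .$$
Absorbing the last sum and letting $m\to\infty$, we get $I_1\lesssim|f(0)|^p+\sum_{k\in G}b_k$. It remains to show that $\sum_{k\in G}b_k\lesssim I_j$.

Fix $k\in G$. Choose $\omega\in\Sn$ with $|f(r_k\omega)|=M_k$, and put $u=r_{k-1}\omega$ and $v=r_k\omega$, so that $|u-v|=2^{-k}$. By the definition of $G$ and \eqref{koebe},
\begin{equation}\label{jump}
M_k\lesssim M_k-M_{k-1}\le|f(v)-f(u)|\lesssim\delta(z)a_f(z)\qquad\text{whenever }u,v\in\overline{B_z}.
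\end{equation}

We may take $z=u$. As $B_u\subset B(0,r_k)$, we obtain from \eqref{jensen} and \eqref{change} that
$$M_k^n\lesssim\int_{B_u}|Df|^n\,dx\lesssim|\Omega_k|.$$
By \eqref{sums}, this settles $j=3$. It also shows that $|\Omega_k|\ge2|B(0,\varepsilon M_k)|$ for some $\varepsilon=\varepsilon(n,K,p,\alpha)>0$. So at least half of $\Omega_k$ lies in the annulus $\varepsilon M_k\le|y|\le M_k$, and $\int_{\Omega_k}|y|^{p-n}dy\gtrsim M_k^p$. This settles $j=2$.

Finally, let $Q_k$ be the ball of radius $\frac18 2^{-k}$ centered at $(u+v)/2$. For $z\in Q_k$,
$$\tfrac{11}8\,2^{-k}<\delta(z)<\tfrac{13}8\,2^{-k},\qquad
\max\{|z-u|,|z-v|\}<\tfrac58\,2^{-k}<\delta(z)/2 .$$
Thus the balls $Q_k$, $k\in G$, are disjoint, and \eqref{jump} holds for all $z\in Q_k$. Therefore
$$I_4\ge\sum_{k\in G}\int_{Q_k}(\delta a_f)^p\delta^{\alpha-1}dz\gtrsim\sum_{k\in G}M_k^p\,2^{-k(\alpha-1)}2^{-kn}=\sum_{k\in G}b_k,$$
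which settles $j=4$.
\end{proof}

For the opposite direction we divide $\Bn$ into the sets
$$E_0=\{|f|\le2M_1\},\qquad E_k=\{2M_k<|f|\le2M_{k+1}\},\quad k\ge1 .$$
They cover $\Bn$, because each $x$ satisfies $|f(x)|\le M_k$ for large $k$. Their shadows are countable unions of compact sets, hence measurable.

\begin{lemma}\label{shadow}
For all $k\ge0$ we have $\delta\le2^{-k}$ on $E_k$, and $\sigma(S(E_k))\lesssim2^{-k(n-1)}$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. The first claim holds because $|f|\le M_k$ on $\overline B(0,r_k)$. Put $g=|Df|\chi_{\{|f|\le2M_k\}}$. If $\omega\in S(E_k)$, then $|f(r\omega)|$ is at most $M_k$ at $r=r_k$ and later exceeds $2M_k$. Integrating up to the first $r$ at which it equals $2M_k$, and using H\"older's inequality, we get
$$M_k^n\le\Big(\int_{r_k}^1g(r\omega)\,dr\Big)^n\le2^{-k(n-1)}\int_{r_k}^1g(r\omega)^n\,dr$$
for almost every such $\omega$. Now integrate over $S(E_k)$. Since $r_k\ge1/2$, polar coordinates and \eqref{energy} give
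$$M_k^n\,\sigma(S(E_k))\lesssim2^{-k(n-1)}\int_{\Bn}g^n\,dx\lesssim2^{-k(n-1)}M_k^n,$$
and we may divide by $M_k^n>0$.
\end{proof}

\begin{lemma}\label{upper}
If $\alpha>-(n-1)p/n$, then $I_4\lesssim I_1$.
\end{lemma}

\begin{proof}
{\bf Case 1: $p<n$.} Put $\gamma=n(p-1+\alpha)/(n-p)$. The hypothesis says precisely that $\gamma>-1$. So Lemma~\ref{shadow} gives
$$\int_{E_k}\delta^\gamma\,dx\le\sigma(S(E_k))\int_0^{2^{-k}}t^\gamma\,dt\lesssim2^{-k(n+\gamma)} .$$
Since $(n+\gamma)(1-p/n)=\beta$, H\"older's inequality and \eqref{energy} yield
$$\int_{E_k}|Df|^p\delta^{p-1+\alpha}dx\le\Big(\int_{E_k}|Df|^ndx\Big)^{p/n}\Big(\int_{E_k}\delta^\gamma dx\Big)^{1-p/n}\lesssim M_{k+1}^p2^{-k\beta}\approx b_{k+1}.$$
Summing over $k$, and using \eqref{fubini} with $r=1$, we conclude that
$$I_4\lesssim\int_{\Bn}|Df|^p\delta^{p-1+\alpha}dx\lesssim I_1.$$

{\bf Case 2: $p\ge n$.} For $k\ge1$ let $A_k=\{r_{k-1}\le|x|<r_k\}$. If $x\in A_k$, then $B_x\subset B(0,r_{k+1})$, so $\delta(x)a_f(x)\lesssim M_{k+1}$ by \eqref{jensen} and \eqref{energy}. Also $\int_{A_k}a_f^n\,dx\lesssim M_{k+1}^n$ by \eqref{fubini} and \eqref{energy}. Hence
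\[
I_4=\sum_{k\ge1}\int_{A_k}\delta^\beta(\delta a_f)^{p-n}a_f^n\,dx\lesssim\sum_{k\ge1}2^{-k\beta}M_{k+1}^p\lesssim I_1 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Since $\Omega_k\subset B(0,M_k)$, both $\int_{\Omega_k}|y|^{p-n}dy$ and $|\Omega_k|^{p/n}$ are at most $C(n,p)M_k^p$. So \eqref{sums} gives $|f(0)|^p+I_2+I_3\lesssim I_1$. Lemma~\ref{lower} now yields \eqref{first}, and Lemmas~\ref{lower} and~\ref{upper} yield \eqref{second}.
\end{proof}

We close with the maximal function characterizations from \cite{BKL}, which were not needed above. For $\omega\in\Sn$ set
$$R(\omega)=\sup_{0<r<1}|f(r\omega)|^p(1-r)^\alpha,\qquad N(\omega)=\sup_{x\in\Gamma(\omega)}|f(x)|^p\delta(x)^\alpha .$$

\begin{lemma}\label{maximal}
If $\alpha\ge0$, then $I_1\approx\int_{\Sn}R\,d\sigma\approx\int_{\Sn}N\,d\sigma$.
\end{lemma}

\begin{proof}
Both parts of Lemma~\ref{shadow} apply: the first gives $R\le\sum_{k\ge0}(2M_{k+1})^p2^{-k\alpha}\chi_{S(E_k)}$, and the second then gives $\int R\,d\sigma\lesssim\sum_k b_{k+1}\lesssim I_1$.

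Next, $N\lesssim R$ pointwise, by the argument of \cite[Lemma~2.7]{BKL}. Let $x=r\omega$ and $x'=\frac{1+r}2\omega\in\partial B_x$. For $y\in B_x$, estimate \eqref{koebe} and its reverse give $|f(y)-f(x)|\lesssim|f(x')-f(x)|$. Thus $|f(y)|\lesssim|f(x)|+|f(x')|$, while $\delta(y)\approx\delta(x)\approx\delta(x')$.

Finally, for $k\ge1$ choose $\omega_k\in\Sn$ with $|f(r_k\omega_k)|=M_k$. If $|\omega-\omega_k|<2^{-k-1}$, then $r_k\omega_k\in B_{r_k\omega}\subset\Gamma(\omega)$. So $N\ge2^{-k\alpha}M_k^p$ on a set of measure at least $s_k=c(n)2^{-k(n-1)}$, and the decreasing rearrangement of $N$ satisfies the same bound on $(s_{k+1},s_k)$. Since $b_0\le2^\beta b_1$, it follows that
\[
\int_{\Sn}N\,d\sigma\ge\sum_{k\ge1}(s_k-s_{k+1})2^{-k\alpha}M_k^p\approx\sum_{k\ge1}b_k\approx I_1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{BGP}

\bibitem[AG]{AG} K. Astala and F. W. Gehring, \emph{Quasiconformal analogues of theorems of Koebe and Hardy--Littlewood}, Michigan Math. J. 32 (1985), 99--107.

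\bibitem[AK]{AK} K. Astala and P. Koskela, \emph{$H^p$-theory for quasiconformal mappings}, Pure Appl. Math. Q. 7 (2011), 19--50.

\bibitem[BGP]{BGP} A. Baernstein II, D. Girela and J. \'A. Pel\'aez, \emph{Univalent functions, Hardy spaces and spaces of Dirichlet type}, Illinois J. Math. 48 (2004), 837--859.

\bibitem[BKL]{BKL} S. Benedict, P. Koskela and X. Li, \emph{Weighted Hardy spaces of quasiconformal mappings}, J. Geom. Anal. 32 (2022), Article 97. Our references are to the preprint arXiv:1904.00519.

\bibitem[D]{D} S. Das, \emph{Averaged derivatives and reverse inequalities in quasiregular Bergman spaces}, preprint (2026), arXiv:2610.14837.

\bibitem[KLP]{KLP} P. Koskela, C. Li and A. Pandey, \emph{Characterizations for quasiconformal weighted Bergman spaces}, preprint (2026), arXiv:2610.14267.

\bibitem[PR]{PR} F. P\'erez-Gonz\'alez and J. R\"atty\"a, \emph{Univalent functions in Hardy, Bergman, Bloch and related spaces}, J. Anal. Math. 105 (2008), 125--148.

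\bibitem[V]{V} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, 1971.

\bibitem[Z]{Z} M. Zinsmeister, \emph{A distortion theorem for quasiconformal mappings}, Bull. Soc. Math. France 114 (1986), 123--133.

\end{thebibliography}

\end{document}
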